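\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\def\al{\alpha}
\def\dl{\delta}
\def\eps{\varepsilon}
\def\kp{\kappa}
\def\lm{\lambda}
\def\sg{\sigma}

\begin{document}

\title[The bilinear fractional integral on Morrey spaces]
{Sharp norm inequalities for the bilinear fractional integral on Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponents for which the bilinear fractional integral of Grafakos maps a product of two Morrey spaces into a third one have been known only in part. We determine all of them, endpoints included. Two of the conditions have no counterpart in the linear theorem of Adams. We also solve the corresponding local problem, where one endpoint estimate holds if and only if the order of the operator is not an integer.
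\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The aim of this paper is to find the exact form of the Adams theorem for the bilinear fractional integral
$$
J_\al(f_1,f_2)(x)=\int_{\R^n}\frac{f_1(x+y)f_2(x-y)}{|y|^{n-\al}}\,dy,
\quad 0<\al<n.
$$
This operator was introduced by L.~Grafakos \cite{Gr} and is the fractional counterpart of the bilinear Hilbert transform.

Cubes have sides parallel to the axes and are half-open unless stated otherwise. We write $l(Q)$ for the side length of $Q$, $3Q$ for its concentric triple and $\cD(Q)$ for the family of cubes obtained from $Q$ by repeated bisection, including $Q$. We put $Q_0=[0,1)^n$ and $p'=p/(p-1)$. The functions $f_j$ are always measurable and non-negative. For $0<p<\infty$ and $0\le\lm<n$ the Morrey space $L^{p,\lm}$ is defined by
$$
\|f\|_{L^{p,\lm}}=\sup_Q\Big(l(Q)^{-\lm}\int_Q|f|^p\,dx\Big)^{1/p}.
$$
Thus $L^{p,0}=L^p$, and $L^{p,\lm}$ is the space also denoted by ${\mathcal M}^{np/(n-\lm)}_p$.

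D.~R.~Adams \cite{Ad} proved that the Riesz potential of order $\al$ maps $L^{p,\lm}$ into $L^{q,\lm}$ when $p>1$ and $1/q=1/p-\al/(n-\lm)>0$. C.~Kenig and E.~Stein \cite{KS}, and L.~Grafakos and N.~Kalton \cite{GK}, proved that $J_\al$ maps $L^{p_1}\times L^{p_2}$ into $L^q$ when $1<p_1,p_2<\infty$ and $1/q=1/p_1+1/p_2-\al/n>0$. The problem is to decide when
\begin{equation}\label{1.1}
\|J_\al(f_1,f_2)\|_{L^{q,\lm}}\le C\|f_1\|_{L^{p_1,\lm_1}}\|f_2\|_{L^{p_2,\lm_2}}.
\end{equation}
Dilations show that \eqref{1.1} requires
\begin{equation}\label{1.2}
\frac{n-\lm}q=\frac{n-\lm_1}{p_1}+\frac{n-\lm_2}{p_2}-\al.
\end{equation}
The results of Q.~He and D.~Yan, of N.~Hatano and Y.~Sawano, and of Hatano combine to give the following partial answer.

\begin{proposition}[{\rm\cite{HY,HS,Ha}}]\label{prp1.1}
Let $1<p_1,p_2<\infty$, $0<q<\infty$ and $0\le\lm_1,\lm_2<n$. Assume \eqref{1.2} and
\begin{equation}\label{1.3}
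\lm\Big(\frac1{p_1}+\frac1{p_2}\Big)=\frac{\lm_1}{p_1}+\frac{\lm_2}{p_2}.
\end{equation}
If $nq/(n-\lm)<\min(p_1,p_2)$, then \eqref{1.1} holds.
\end{proposition}

He and Yan also treated a range with $1/p_1+1/p_2<1$, by H\"older's inequality and the theorem of Adams. Hatano and Sawano \cite{HS} point out that little is known about $J_\al$ on Morrey spaces, and to our knowledge the exact range of \eqref{1.1} has remained open. We show that, with the labelling $\lm_1\ge\lm_2$, the inequality \eqref{1.1} holds if and only if \eqref{1.2} holds and
$$
\lm\ge\lm_2,\qquad
\frac1{p_1}+\frac1{p_2}-\frac1q\le\min\Big(1,\frac\al{n-\lm_1}\Big),\qquad
\al<n-\frac{\lm_1}{p_2'}-\frac{\lm_2}{p_2}
$$
(Theorem \ref{thm5.1}). The bound by $1$ comes from Young's convolution inequality, and the last condition is needed for $J_\al$ to converge at infinity. Neither occurs in the linear theory. It follows that the last hypothesis of Proposition \ref{prp1.1} can be weakened but not removed (Proposition \ref{prp5.2}). It also follows that \eqref{1.3} does not give the best target space when $\lm_1\ne\lm_2$ and $\al<n-\lm$.

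The main step is to solve the same problem for functions supported on a cube (Theorem \ref{thm4.1}). At one endpoint the answer to this local problem depends on whether $\al$ is an integer. The endpoints rest on two refinements of Young's inequality. The first uses the Hausdorff content (Lemma \ref{lem2.1}). The second gains the exponential of a Riesz potential (Theorem \ref{thm3.1}) and may be of independent interest. An appendix gives the exact range for the bilinear fractional integral of Kenig--Stein type (Proposition \ref{prp6.1}).

We write $C$ and $c$ for positive constants which depend only on $n$ and the exponents, and $A\approx B$ for $cB\le A\le CB$.

\section{Young's inequality and the Hausdorff content}\label{sec2}
In this section and the next, $1<p_1,p_2,p_3<\infty$ and $\sum_j1/p_j=2$. The numbers $\kp_j=1/p_j'$ then add up to $1$. Define
$$
\Lambda(f_1,f_2,f_3)=\iint f_1(x_1)f_2(x_2)f_3(x_3)\,dx_1dx_2,
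\quad x_3=\frac{x_1+x_2}2.
$$
With each $f_j$ evaluated at $x_j$, we have
\begin{equation}\label{2.1}
f_1f_2f_3=(f_2^{p_2}f_3^{p_3})^{\kp_1}(f_1^{p_1}f_3^{p_3})^{\kp_2}(f_1^{p_1}f_2^{p_2})^{\kp_3}.
\end{equation}
Any two of $x_1,x_2,x_3$ can serve as variables of integration. Hence H\"older's inequality gives Young's inequality $\Lambda(f_1,f_2,f_3)\le C\prod_j\|f_j\|_{L^{p_j}}$.

Let $H^\lm(E)$ be the infimum of $\sum_il(Q_i)^\lm$ over all coverings of $E$ by cubes $Q_i$, and let $\int b\,dH^\lm=\int_0^\infty H^\lm(\{b>t\})\,dt$. Covering the level sets of $b\ge0$, one obtains
\begin{equation}\label{2.2}
\int|f|^pb\,dx\le\|f\|_{L^{p,\lm}}^p\int b\,dH^\lm;
\end{equation}
see \cite{AX} and \cite[(2.3)]{Ta}. In those papers \eqref{2.2} is combined with H\"older's inequality to pair $L^{p,\lm}$ with its predual. We need a trilinear version of that argument.

\begin{lemma}\label{lem2.1}
Let $0<\lm<n$ and $\eta=\frac12\min_j\kp_j$. Let $f_j\in L^{p_j}$ be non-zero and supported on a cube $Q$, and assume $\|f_1\|_{L^{p_1,\lm}}\le1$. For $j=2,3$ put $d\mu_j=f_j^{p_j}dx$ and
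$$
v_{j,Q}(x)=\frac{\mu_j(Q)}{l(Q)^\lm}\Big(\sup_{x\in R\in\cD(Q)}\frac{\mu_j(R)}{l(R)^\lm}\Big)^{-1}\le1,
\quad x\in Q.
$$
Then
$$
\Lambda(f_1,f_2,f_3)\le Cl(Q)^{\lm/p_1}\prod_{j=2}^3\Big(\int_Qv_{j,Q}^\eta\,d\mu_j\Big)^{1/p_j}.
$$
\end{lemma}

\begin{proof}
Let $b_j=v_{j,Q}^{-1/2}1_Q$. For $t\ge1$ the set $\{b_j>t\}$ is a union of disjoint cubes $R$ with $l(R)^\lm<t^{-2}l(Q)^\lm\mu_j(R)/\mu_j(Q)$. Thus $\int b_j\,dH^\lm\le2l(Q)^\lm$, and $b_j$ is finite almost everywhere. Put $g_j=f_jb_j^{-\kp_j}$ on $Q$ and $g_j=0$ elsewhere. Then
$$
f_1f_2f_3=(g_2^{p_2}g_3^{p_3})^{\kp_1}(f_1^{p_1}b_2\,g_3^{p_3})^{\kp_2}(f_1^{p_1}b_3\,g_2^{p_2})^{\kp_3}.
$$
By \eqref{2.2}, the integrals
$$
\int f_1(x_1)^{p_1}b_2(2x_3-x_1)\,dx_1
\quad\text{and}\quad
\int f_1(x_1)^{p_1}b_3\Big(\frac{x_1+x_2}2\Big)\,dx_1
$$
are at most $Cl(Q)^\lm$, uniformly in $x_3$ and $x_2$. H\"older's inequality now bounds $\Lambda(f_1,f_2,f_3)$ by $Cl(Q)^{\lm(\kp_2+\kp_3)}\|g_2\|_{L^{p_2}}\|g_3\|_{L^{p_3}}$. Finally, $\kp_2+\kp_3=1/p_1$ and $g_j^{p_j}\le v_{j,Q}^\eta f_j^{p_j}$.
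\end{proof}

We record two standard facts. If $\mu$ and $\nu$ are finite measures on $Q_0$ and $0<s<1$, the weak type $(1,1)$ of the dyadic maximal operator gives Kolmogorov's inequality
\begin{equation}\label{2.3}
\int_{Q_0}\Big(\sup_{x\in Q\in\cD(Q_0)}\frac{\nu(Q)}{\mu(Q)}\Big)^s\,d\mu(x)\le C_s\,\nu(Q_0)^s\mu(Q_0)^{1-s}.
\end{equation}
The second fact is a form of the three lattice theorem \cite{LN}.

\begin{lemma}\label{lem2.2}
If $Q$ is a dyadic cube in $\R^d$ and $l(Q)\le2^K$, $K\in\Z$, then $3Q\in\cD(3Q')$ for some dyadic cube $Q'$ of side $2^K$.
\end{lemma}

\begin{proof}
We may assume $K=0$, $d=1$ and $Q=2^{-k}[i,i+1)$. Write $i-1=3j+2^k(z-1)$ with integers $z$ and $0\le j<2^k$. Then $Q'=[z,z+1)$ works.
\end{proof}

\section{An exponential form of Young's inequality}\label{sec3}
Let $Q(x,s)=x+[-s,s]^n$. In this section we prove the following theorem.

\begin{theorem}\label{thm3.1}
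Let $\lm\in(0,n)$ be a non-integer. There is $c>0$ such that, whenever $f_j\in L^{p_j}$ and $\|f_1\|_{L^{p_1,\lm}}\le1$,
$$
\Lambda(f_1e^{cW},f_2,f_3)\le C\prod_{j=1}^3\|f_j\|_{L^{p_j}},
\quad\text{where}\quad
W(x)=\sum_{k\in\Z}2^{k\lm}\int_{Q(x,2^{-k})}f_1^{p_1}\,dy.
$$
\end{theorem}

Note that $W$ is comparable to the Riesz potential $\int f_1(y)^{p_1}|x-y|^{-\lm}\,dy$. The theorem is related to the fact that Ahlfors--David regular measures of non-integer dimension have small additive energy \cite{DZ,CT}, but here only an upper growth bound is assumed. The proof uses the duality between Young's inequality and entropy (cf.\ \cite{CC}), and a scale-by-scale analysis of entropy in the spirit of M.~Hochman \cite{Ho}.

We begin with measures which look the same near all points of their support. Put $B=(-1/2,1/2)^n$.

\begin{lemma}\label{lem3.2}
Let $\lm\in(0,n)$ be a non-integer and $\eps>0$. There are $\rho,r\in\{2^{-k}:k\ge3\}$ with the following property. Let $\nu$ be a probability measure on $\R^n$ whose support meets $[0,1]^n$, and let $S=\supp\nu\cap[-1/2,3/2]^n$. Suppose that a measure $\tau$ on $B$ satisfies $\nu(a+E)=\tau(E)$ for all $a\in S$ and all Borel sets $E\subset B$. Then $v(s)=\tau(Q(0,s))$ satisfies
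$$
v(r)\le\eps\rho^{-\lm}v(\rho r)\quad\text{or}\quad v(r)\le\eps r^\lm.
$$
\end{lemma}

\begin{proof}
Let $d$ be the integer with $d<\lm<d+1$, let $G=\supp\tau\cap Q(0,r)$, and fix $a\in S\cap[0,1]^n$. Observe that $S+G\subset\supp\nu$.

Suppose that $G$ lies within distance $\rho r$ of a $d$-dimensional subspace. Then $G$ is covered by $C\rho^{-d}$ cubes $Q(g,\rho r)$ with $g\in G$. Since $a+g\in S$, each of them has $\tau$-measure $\nu(Q(a+g,\rho r))=v(\rho r)$. Hence $v(r)\le C\rho^{-d}v(\rho r)$.

Otherwise we can choose $g_1,\dots,g_{d+1}\in G$, each at distance more than $\rho r$ from the linear span of the preceding ones. Consider the points $a+\sum_ik_ig_i$ with integers $0\le k_i\le1/(2nr)$. They lie in $S$, by induction on $\sum_ik_i$, and they are $\rho r$-separated. The cubes of half-side $r$ centred at these points have $\nu$-measure $v(r)$ and overlap at most $C\rho^{-n}$ times. Hence $v(r)\le C\rho^{-n}r^{d+1}$.

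It remains to take first $\rho$ and then $r$ small.
\end{proof}

Let $m_1,m_2,m_3$ be probability densities on $\R^n$. Let $P_1,P_2,P_3$ be the probability measures on $\R^{2n}$ with densities
$$
m_2(y)m_3(x+y),\qquad m_1(x)m_3(x+y),\qquad m_1(x)m_2(y),
$$
and let $\pi$ be a probability measure which is absolutely continuous with respect to each $P_j$. Given $\dl>0$ and an integer $N\ge1$, we call a cube $U\subset\R^{2n}$ with $\pi(U)>0$ \emph{good} if
$$
\sum_{U'}\Big|\frac{\pi(U')}{\pi(U)}-\frac{P_j(U')}{P_j(U)}\Big|\le\dl,
\quad j=1,2,3,
$$
and \emph{bad} otherwise. Here $U'$ runs over the cubes of $\cD(U)$ of side $2^{-N}l(U)$. Let $\mu$ be a positive multiple of $m_1\,dx$, and put $\phi(x,s)=s^{-\lm}\mu(Q(x,s))$.

\begin{lemma}\label{lem3.3}
Let $\lm\in(0,n)$ be a non-integer and $\eps_0=9^{-n}/4$. There are $\rho,r\in\{2^{-k}:k\ge3\}$, $\dl$ and $N$, depending only on $n$ and $\lm$, such that every cube $R\subset\R^{2n}$ for which $3R$ is good satisfies
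\begin{equation}\label{3.1}
\int_R\phi(x,rl)\,d\pi\le\eps_0\int_{3R}\big(\phi(x,4l)+\phi(x,2\rho rl)\big)\,d\pi,
\quad l=l(R).
\end{equation}
\end{lemma}

\begin{proof}
Take $\rho$ and $r$ from Lemma \ref{lem3.2} with $\eps=4^{-\lm}\eps_0/2$. Suppose that for each $i\ge1$ there is a counterexample with $\dl=1/i$ and $N=i$. By translations and dilations we may assume $R=[0,1)^{2n}$. Let $I=(-1,2)^n$. Denote by $\pi^i$ and $P_j^i$ the normalized restrictions of the $i$-th measures to $I\times I$. Denote by $\nu_1^i,\nu_2^i$ the normalized restrictions of the $i$-th measures $m_1\,dx$, $m_2\,dy$ to $I$. On $I\times I$ we have
$$
P_3^i=\nu_1^i\times\nu_2^i,\qquad
dP_1^i=g^i(x+y)\,dx\,d\nu_2^i(y),\qquad
dP_2^i=t_ig^i(x+y)\,dy\,d\nu_1^i(x)
$$
for some function $g^i\ge0$ and some number $t_i>0$. Along a subsequence, $\nu_1^i\to\nu_1$ and $\nu_2^i\to\nu_2$ weakly on $\overline I$. Since $3R$ is good, $\pi^i$, $P_1^i$ and $P_2^i$ all converge weakly to $\pi^\infty=\nu_1\times\nu_2$.

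The failure of \eqref{3.1} implies
$$
r^{-\lm}\int_R\nu_1^i(Q(x,r))\,d\pi^i
>\eps_04^{-\lm}+\eps_0(2\rho r)^{-\lm}\int\nu_1^i(Q(x,2\rho r))\,d\pi^i.
$$
The left integral is at most the $(\pi^i\times\nu_1^i)$-measure of the closed set $\{(x,y)\in\overline R,\ |x-x'|_\infty\le r\}$. The right integral is at least that of the open set $\{|x-x'|_\infty<2\rho r\}$. Therefore
\begin{equation}\label{3.2}
r^{-\lm}\int_{\overline R}\nu_1(Q(x,r))\,d\pi^\infty
\ge\eps_04^{-\lm}+\eps_0(2\rho r)^{-\lm}\int_{\overline R}\nu_1(Q(x,\rho r))\,d\pi^\infty.
\end{equation}
In particular $\pi^\infty(\overline R)>0$, so the supports of $\nu_1$ and $\nu_2$ both meet $[0,1]^n$.

Fix $b\in\supp\nu_2\cap[0,1]^n$, and let $\chi\in C_c(I+b)$. Let $\psi\ge0$ be continuous and supported sufficiently close to $b$, with $\psi(b)>0$. Then
$$
\int\psi\,d\nu_2^i\int\chi g^i\,dx=\int\psi(y)\chi(x+y)\,dP_1^i
\longrightarrow\iint\psi(y)\chi(x+y)\,d\nu_1(x)\,d\nu_2(y).
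$$
Thus $\int\chi g^i\,dx$ converges, and shrinking the support of $\psi$ identifies the limit:
\begin{equation}\label{3.3}
\lim_i\int\chi g^i\,dx=\int\chi(x+b)\,d\nu_1(x).
\end{equation}
The same argument with $P_2^i$ shows that, for $a\in\supp\nu_1\cap I$ and $\chi\in C_c(I+a)$,
\begin{equation}\label{3.4}
\lim_it_i\int\chi g^i\,dx=\int\chi(a+y)\,d\nu_2(y).
\end{equation}
If $a\in\supp\nu_1\cap[-1/2,3/2]^n$ and $\omega\in C_c(B)$, both formulas apply to $\chi=\omega(\cdot-a-b)$. Taking $\omega\ge0$ with $\omega(0)>0$, we see that $t_i\to t\in(0,\infty)$. Then, for all such $a$ and all $\omega\in C_c(B)$,
$$
\int\omega(x-a)\,d\nu_1(x)=t^{-1}\int\omega(y-b)\,d\nu_2(y).
$$
So $\nu_1$ satisfies the hypothesis of Lemma \ref{lem3.2} with $\tau(E)=t^{-1}\nu_2(b+E)$. Dividing \eqref{3.2} by $\pi^\infty(\overline R)\le1$ gives
$$
r^{-\lm}v(r)\ge\eps_04^{-\lm}+\eps_0(2\rho r)^{-\lm}v(\rho r),
$$
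which contradicts both alternatives of that lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
After a dilation of $f_3$ we may take $x_3=x_1+x_2$. We may assume that no $f_j$ is zero. Let $m_j=f_j^{p_j}/\|f_j\|_{L^{p_j}}^{p_j}$ and $d\mu=f_1^{p_1}dx$, so that $\phi\le2^\lm$. Fix $K\ge1$ and put $W_K(x)=\sum_{|k|\le K}\phi(x,2^{-k})$. We claim that every $\pi$ as above satisfies
\begin{equation}\label{3.5}
\int W_K(x)\,d\pi\le C_0\Big(1+\sum_{j=1}^3\kp_jD(\pi\|P_j)\Big),
\end{equation}
where $D(\pi\|P)=\int\log(d\pi/dP)\,d\pi$ and $C_0$ does not depend on $K$. We may assume that the right-hand side is finite.

The triples of the dyadic cubes of side $2^K$ split into $9^n$ tilings of $\R^{2n}$. Fix one of them, and let ${\mathcal U}_k$ be its $k$-th generation of descendants. The numbers
$$
D_{j,k}=\sum_{U\in{\mathcal U}_k}\pi(U)\log\frac{\pi(U)}{P_j(U)}
$$
increase with $k$ and lie in $[0,D(\pi\|P_j)]$. The chain rule for relative entropy and Pinsker's inequality \cite{CoT} give
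$$
\sum_{j=1}^3(D_{j,k+N}-D_{j,k})\ge\frac{\dl^2}2\sum_{U\in{\mathcal U}_k\text{ bad}}\pi(U).
$$
Summing over $k$ and over the tilings, and using Lemma \ref{lem2.2}, we obtain
\begin{equation}\label{3.6}
\sum_{\substack{R\text{ dyadic},\ l(R)\le2^K\\ 3R\text{ bad}}}\pi(3R)\le C\sum_{j=1}^3D(\pi\|P_j).
\end{equation}
Put $F(s)=\int\phi(x,s)\,d\pi\le2^\lm$. Summing \eqref{3.1} over the dyadic cubes of side $l=2^{-k}$ yields
$$
F(rl)\le\frac14F(4l)+\frac14F(2\rho rl)+2^\lm\sum_{\substack{l(R)=l\\ 3R\text{ bad}}}\pi(3R).
$$
Now sum over $|k|\le K$. Each of the three sums of values of $F$ differs from $\int W_K\,d\pi$ by at most $C$. After absorbing two of them, \eqref{3.6} gives \eqref{3.5}.

Let $c=1/C_0$, identify $P_j$ with its density, and put
$$
Z=\iint e^{cW_K(x)}P_1^{\kp_1}P_2^{\kp_2}P_3^{\kp_3}\,dx\,dy<\infty.
$$
If $Z>0$, let $\pi$ have this integrand, divided by $Z$, as its density. Then $\sum_j\kp_j\log(d\pi/dP_j)=cW_K-\log Z$ holds $\pi$-almost everywhere. Each logarithm has a $\pi$-integrable negative part, so each $D(\pi\|P_j)$ is finite. By \eqref{3.5},
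$$
\log Z=c\int W_K\,d\pi-\sum_j\kp_jD(\pi\|P_j)\le1.
$$
In view of \eqref{2.1}, the theorem follows on letting $K\to\infty$.
\end{proof}

\section{Local norm inequalities}\label{sec4}
From now on we write $\sg_j=n-\lm_j$.

\begin{theorem}\label{thm4.1}
Let $0<\al<n$, $1<p_1,p_2<\infty$, $0<q<\infty$ and $0\le\lm_2\le\lm_1<n$. Consider the following three statements.
\begin{enumerate}
\item[{\rm(a)}] For all $f_1,f_2$ supported on $Q_0$,
$$
\|J_\al(f_1,f_2)\|_{L^q}\le C\|f_1\|_{L^{p_1,\lm_1}}\|f_2\|_{L^{p_2,\lm_2}}.
$$
\item[{\rm(b)}] The exponents satisfy
\begin{gather}
\frac1{p_1}+\frac1{p_2}-\frac1q\le\min\Big(1,\frac\al{\sg_1}\Big),\label{4.1}\\
\frac{\sg_1}{p_1}+\frac{\sg_2}{p_2}-\al\le\frac{\sg_2}q.\label{4.2}
\end{gather}
\item[{\rm(c)}] $\al$ is an integer, $\lm_1=\lm_2=n-\al$ and $1/q=1/p_1+1/p_2-1$.
\end{enumerate}
Then {\rm(a)} holds if and only if {\rm(b)} holds and {\rm(c)} fails. More precisely:
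\begin{enumerate}
\item[{\rm(I)}] {\rm(a)} implies {\rm(b)} and excludes {\rm(c)};
\item[{\rm(II)}] if $1/q>1/p_1+1/p_2-1$, then {\rm(b)} implies {\rm(a)};
\item[{\rm(III)}] if $1/q=1/p_1+1/p_2-1$ and $\lm_1>\lm_2$, then {\rm(b)} implies {\rm(a)};
\item[{\rm(IV)}] if $1/q=1/p_1+1/p_2-1$ and $\lm_1=\lm_2$, then {\rm(b)} implies {\rm(a)} unless {\rm(c)} holds.
\end{enumerate}
\end{theorem}

By translation and dilation, $Q_0$ may be replaced in (a) by any other fixed cube.

\subsection{Proof of Theorem \ref{thm4.1} (I)}\label{ssec4.1}
Let $0<\sg\le n$, let $\dl>0$ be small, and put $h=\dl^{1-\sg/n}$. Measuring distances in the maximum norm, define
\begin{equation}\label{4.3}
\begin{split}
E&=\{x\in[-1,1]^n:\dist(x,h\Z^n)\le\dl\},\\
E'&=\{x\in[-1/2,1/2]^n:\dist(x,h\Z^n)\le\dl/2\}.
\end{split}
\end{equation}
Both sets have measure $\approx\dl^\sg$. Let $Q$ be a cube of side $l\le1$. Then $|E\cap Q|$ is at most $l^n$ if $l\le\dl$, at most $C\dl^n$ if $\dl\le l\le h$, and at most $C\dl^\sg l^n$ if $l\ge h$. So $|E\cap Q|\le Cl^n\min(1,(\dl/l)^\sg)$ in all cases, and hence
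\begin{equation}\label{4.4}
\|1_E\|_{L^{p_j,\lm_j}}\le C\dl^{\min(\sg,\sg_j)/p_j}.
\end{equation}
If $x,y\in E'$, then $x\pm y\in E$. Thus, on $E'$,
$$
J_\al(1_E,1_E)\ge\int_{E'}|y|^{\al-n}\,dy\ge c\max(\dl^\al,\dl^\sg).
$$
Letting $\dl\to0$ in (a), we obtain
$$
\min(\al,\sg)+\frac\sg q\ge\frac{\min(\sg,\sg_1)}{p_1}+\frac{\min(\sg,\sg_2)}{p_2}.
$$
Since $\sg_1\le\sg_2$, the choice $\sg=\sg_1$ gives \eqref{4.1} and the choice $\sg=\sg_2$ gives \eqref{4.2}.

Suppose that (c) holds, and let $V=[-1,1]^{n-\al}\times[-\dl,\dl]^\al$. Then $\|1_V\|_{L^{p_j,\lm_j}}\le C\dl^{\al/p_j}$. On the set $\frac12V$, which has measure $\dl^\al$,
$$
J_\al(1_V,1_V)\ge\int_{\frac12V}|y|^{\al-n}\,dy\ge c\,\dl^\al\log(1/\dl).
$$
As $1+1/q=1/p_1+1/p_2$, statement (a) would force $\log(1/\dl)\le C$.

\subsection{Proof of Theorem \ref{thm4.1} (II)}\label{ssec4.2}
We first make a reduction which also serves for (III) and (IV). For a cube $Q$ put
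$$
A_Q(x)=l(Q)^{-n}\int(f_11_Q)(x+y)\,(f_21_Q)(x-y)\,dy.
$$
This function is supported on $Q$. Let $f_1,f_2$ be supported on $Q_0$. Splitting the integral according to the dyadic size of $|y|_\infty$, we get
$$
J_\al(f_1,f_2)\le C\sum_{Q\in\cD(Q_0)}l(Q)^\al A_{3Q}.
$$
By Lemma \ref{lem2.2}, each of these cubes $3Q$ belongs to $\cD(3Q')$, where $Q'$ is one of the $3^n$ unit dyadic cubes in $3Q_0$. After a translation and a dilation it is therefore enough to prove
\begin{equation}\label{4.5}
\|S\|_{L^q}\le C,\quad\text{where}\quad S=\sum_{Q\in\cD(Q_0)}l(Q)^\al A_Q,
\end{equation}
for $f_j$ supported on $Q_0$ with $\|f_j\|_{L^{p_j,\lm_j}}\le1$.

Write $\av f_{r,Q}=(|Q|^{-1}\int_Qf^r)^{1/r}$ and $M_rf=\sup_{Q\in\cD(Q_0)}\av f_{r,Q}1_Q$. Under the hypothesis of (II) we can choose $1<r_j<p_j$ and $\max(q,1)<r<\infty$ with $1/r\ge1/r_1+1/r_2-1$. The inequalities of Young and H\"older give
\begin{equation}\label{4.6}
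\av{A_Q}_{r,Q}\le Ca_Q,\quad\text{where}\quad a_Q=\av{f_1}_{r_1,Q}\av{f_2}_{r_2,Q}.
\end{equation}

We use principal cubes (cf.\ \cite{LN,Ta}). Let $\cF$ be the smallest family which contains $Q_0$ and, with each $F$, contains the maximal cubes $Q\in\cD(F)$ such that $a_Q>16a_F$. Such a cube $Q$ satisfies $\av{f_j}_{r_j,Q}>4\av{f_j}_{r_j,F}$ for some $j$, so these cubes cover at most half of $F$. The uncovered parts of the cubes $F\in\cF$ are pairwise disjoint.

Let $S_F$ be the part of the sum $S$ over those $Q$ whose smallest ancestor in $\cF$, possibly $Q$ itself, is $F$. These cubes satisfy $a_Q\le16a_F$. Applying \eqref{4.6} to each generation and summing a geometric series, we get
$$
\av{S_F}_{r,F}\le Cl(F)^\al a_F.
$$
Put $T=\sup_{Q\in\cD(Q_0)}l(Q)^\al a_Q1_Q$. If $q\le1$, then
$$
\int S^q\,dx\le\sum_{F\in\cF}\int S_F^q\,dx\le C\sum_{F\in\cF}(l(F)^\al a_F)^q|F|\le C\int T^q\,dx.
$$
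If $q>1$ and $g\ge0$, then, since $r'<q'$,
$$
\int Sg\,dx\le C\sum_{F\in\cF}l(F)^\al a_F\av g_{r',F}|F|
\le C\int T\,M_{r'}g\,dx\le C\|T\|_{L^q}\|g\|_{L^{q'}}.
$$
In both cases $\|S\|_{L^q}\le C\|T\|_{L^q}$.

We estimate $T$ by the method of Hedberg \cite{He}, assigning as much of $\al$ as possible to $f_1$. Let
$$
\al_1=\min(\al,\sg_1/p_1),\qquad\al_2=\min(\al-\al_1,\sg_2/p_2).
$$
Since $\av{f_j}_{r_j,Q}\le l(Q)^{-\sg_j/p_j}$ and $l(Q)^\al\le l(Q)^{\al_1+\al_2}$, we have
$$
T\le\prod_{j=1}^2(M_{r_j}f_j)^{1-\al_jp_j/\sg_j}\quad\text{on }Q_0.
$$
As $\|M_{r_j}f_j\|_{L^{p_j}}\le C$, it follows that $\|T\|_{L^{q_0}}\le C$, where $1/q_0=\sum_j(1/p_j-\al_j/\sg_j)$. If $\al\le\sg_1/p_1$, then $1/q_0=1/p_1+1/p_2-\al/\sg_1$, which is at most $1/q$ by \eqref{4.1}. Otherwise
$$
\frac1{q_0}=\max\Big(0,\frac1{\sg_2}\Big(\frac{\sg_1}{p_1}+\frac{\sg_2}{p_2}-\al\Big)\Big),
$$
which is at most $1/q$ by \eqref{4.2}. Since $T$ is supported on $Q_0$, this proves \eqref{4.5}.

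\subsection{Proof of Theorem \ref{thm4.1} (III)}\label{ssec4.3}
Assume $1/q=1/p_1+1/p_2-1$. Then $q>1$, and with $p_3=q'$ we are in the setting of Section \ref{sec2}, where now $\kp_3=1/q$. Condition \eqref{4.2} reads
$$
\beta:=n-\al\le\beta_0:=\frac{\lm_1}{p_1}+\lm_2\kp_1.
$$
By duality, \eqref{4.5} follows once we show that
\begin{equation}\label{4.7}
\sum_{Q\in\cD(Q_0)}l(Q)^{-\beta}\Lambda_Q\le C,
\quad\text{where}\quad\Lambda_Q=\Lambda(f_11_Q,f_21_Q,f_31_Q),
\end{equation}
for all $f_3$ supported on $Q_0$ with $\|f_3\|_{L^{p_3}}\le1$. Let $d\mu_j=f_j^{p_j}dx$. We discard the cubes with $\Lambda_Q=0$ and put
$$
\Theta_Q=\frac{\mu_2(Q)}{l(Q)^{\lm_2}}\le1,\qquad t_Q=\frac{\mu_3(Q)}{\mu_2(Q)}.
$$
Since $1/p_2=\kp_1+1/q$, Young's inequality gives
\begin{equation}\label{4.8}
l(Q)^{-\beta_0}\Lambda_Q\le C\Theta_Q^{\kp_1}\mu_2(Q)^{1/q}\mu_3(Q)^{1/q'}.
\end{equation}
By H\"older's inequality, the sum of the right-hand side over one generation is at most $C$. This proves \eqref{4.7} when $\beta<\beta_0$, whether or not $\lm_1=\lm_2$.

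Now let $\beta=\beta_0$ and $\gamma=\lm_1-\lm_2>0$. Lemma \ref{lem2.1} with $\lm=\lm_1$ allows us to multiply the right-hand side of \eqref{4.8} by $\omega_2^{1/p_2}\omega_3^{1/p_3}$, where
$$
\omega_j=\frac1{\mu_j(Q)}\int_Qv_{j,Q}^\eta\,d\mu_j\le1.
$$
Since $1/p_2+1/p_3>1$, this factor is at most $\omega_2+\omega_3$. Using also $\eta\le\kp_1$, we obtain
\begin{equation}\label{4.9}
l(Q)^{-\beta}\Lambda_Q\le Ct_Q^{1/q'}\int_Q(\Theta_Qv_{2,Q})^\eta\,d\mu_2
+Ct_Q^{-1/q}\int_Q(\Theta_Qv_{3,Q})^\eta\,d\mu_3.
\end{equation}

Fix $x\in Q_0$. Let the index $k$ refer to the cube of side $2^{-k}$ containing $x$, if it has not been discarded. Put $t^*=\sup_kt_k$ and $t_*=\inf_kt_k$. For $k<i$ the definition of $v_{j,Q}$ gives
$$
v_{2,k}(x)\le\frac{\Theta_k}{\Theta_i}2^{-\gamma(i-k)},\qquad
v_{3,k}(x)\le\frac{t_k\Theta_k}{t_i\Theta_i}2^{-\gamma(i-k)}.
$$
Hence each of the two sequences
$$
e_k=\Theta_kv_{2,k}(x)\qquad\text{and}\qquad e_k=\Theta_kv_{3,k}(x)\frac{t_*}{t_k}
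$$
satisfies $0\le e_k\le1$ and $e_ke_i\le2^{-\gamma|i-k|}$. Such a sequence has at most $1+2s/\gamma$ terms greater than $2^{-s}$, for every $s\ge0$. Therefore $\sum_ke_k^\eta\le C$. By \eqref{2.3} we have $t_*>0$ for $\mu_3$-almost every $x$. Since $\eta\le1/q$, it follows that
$$
\sum_kt_k^{1/q'}(\Theta_kv_{2,k})^\eta\le C(t^*)^{1/q'},\qquad
\sum_kt_k^{-1/q}(\Theta_kv_{3,k})^\eta\le Ct_*^{-1/q}.
$$
Summing \eqref{4.9} and applying \eqref{2.3} twice, we conclude that
$$
\sum_Ql(Q)^{-\beta}\Lambda_Q\le C\int(t^*)^{1/q'}d\mu_2+C\int t_*^{-1/q}\,d\mu_3
\le C\mu_2(Q_0)^{1/q}\mu_3(Q_0)^{1/q'}\le C.
$$

\subsection{Proof of Theorem \ref{thm4.1} (IV)}\label{ssec4.4}
We keep the notation of Section \ref{ssec4.3}. It remains to prove \eqref{4.7} when $\lm_1=\lm_2=\beta$ is not an integer. Put $m=(f_1^{p_1}+f_2^{p_2})/2$. Since $f_j\le2m^{1/p_j}$, we may replace $f_j$ by $m^{1/p_j}$ for $j=1,2$, and so assume $\mu_1=\mu_2=:\mu$.

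For $x\in Q$ let
$$
W_Q(x)=\sum_{x\in R\in\cD(Q)}\Theta_R,
$$
where no cube is omitted. This is finite almost everywhere by the Lebesgue differentiation theorem. For $j=1,2$, it is at most the function $W$ which Theorem \ref{thm3.1} associates with $f_j1_Q$. Apply that theorem once to $f_11_Q$ and once to $f_21_Q$. The Cauchy--Schwarz inequality then gives
$$
\Lambda(f_1e^{cW_Q/2}1_Q,\,f_2e^{cW_Q/2}1_Q,\,f_31_Q)\le C\mu(Q)^{1+1/q}\mu_3(Q)^{1/q'}.
$$
With $c_1=c/(2q)$, Young's inequality gives
$$
\Lambda(f_1e^{-c_1W_Q}1_Q,\,f_2e^{-c_1W_Q}1_Q,\,f_31_Q)
\le C\Big(\int_Qe^{-c_1W_Q}\,d\mu\Big)^{1+1/q}\mu_3(Q)^{1/q'}.
$$
By H\"older's inequality, $\Lambda_Q$ is at most the product of the two left-hand sides raised to the powers $1/(q+1)$ and $q/(q+1)$. Thus
\begin{equation}\label{4.10}
l(Q)^{-\beta}\Lambda_Q\le Ct_Q^{1/q'}\int_Q\Theta_Qe^{-c_1W_Q}\,d\mu.
\end{equation}
Along the cubes containing a point we have $W_k=\Theta_k+W_{k+1}$. Hence
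$$
\sum_k\Theta_ke^{-c_1W_k}\le\sum_k\int_{W_{k+1}}^{W_k}e^{-c_1s}\,ds\le\frac1{c_1}.
$$
The sum of \eqref{4.10} over $Q$ is therefore at most $C\int(t^*)^{1/q'}d\mu$, which is at most $C$ by \eqref{2.3}. The proof of Theorem \ref{thm4.1} is complete.

\section{Global norm inequalities}\label{sec5}
We can now answer the question raised in the introduction.

\begin{theorem}\label{thm5.1}
Let $0<\al<n$, $1<p_1,p_2<\infty$, $0<q<\infty$, $0\le\lm_2\le\lm_1<n$ and $0\le\lm<n$. Then \eqref{1.1} holds if and only if the following four conditions are satisfied:
\begin{enumerate}
\item[{\rm(a)}] $(n-\lm)/q=(n-\lm_1)/p_1+(n-\lm_2)/p_2-\al$;
\item[{\rm(b)}] $\lm\ge\lm_2$;
\item[{\rm(c)}] $1/p_1+1/p_2-1/q\le\min(1,\al/(n-\lm_1))$;
\item[{\rm(d)}] $\al<n-\lm_1/p_2'-\lm_2/p_2$.
\end{enumerate}
If {\rm(d)} fails, there are $f_j\in L^{p_j,\lm_j}$ such that $J_\al(f_1,f_2)=\infty$ on a cube.
\end{theorem}

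\begin{proof}
Note that (c) is \eqref{4.1}, and that under (a) condition (b) is equivalent to \eqref{4.2}.

Assume \eqref{1.1}. Dilations give (a). If $f_1,f_2$ are supported on $Q_0$, then so is $J_\al(f_1,f_2)$. Hence Theorem \ref{thm4.1} (I) gives (b) and (c).

Suppose that (d) fails. Then $\lm_1>0$, because $\al<n$. For large $k$ let $E,E'$ be the sets \eqref{4.3} with $\sg=\sg_1$ and $\dl=2^{-k}$, and put
$$
E_k=2^kE\cap\{|x|_\infty>2^{k-3}\},\qquad
E_k'=2^kE'\cap\{|x|_\infty>2^{k-2}\}.
$$
The sets $E_k'$ are pairwise disjoint. Since $h\to0$ as $k\to\infty$, we have $|E_k'|\approx2^{k\lm_1}$. Rescaling \eqref{4.4} gives
$$
|E_k\cap Q|\le C\min(l(Q),2^k)^{\lm_1}\le C2^{k(\lm_1-\lm_2)}l(Q)^{\lm_2}
$$
for every cube $Q$. Moreover, $Q$ meets at most four of the sets $E_k$ with $2^k>l(Q)$. Hence
$$
f_1=\sup_k1_{E_k}\in L^{p_1,\lm_1},\qquad
f_2=\sup_kk^{-1}2^{-k(\lm_1-\lm_2)/p_2}1_{E_k}\in L^{p_2,\lm_2},
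$$
where we have used $\lm_1>0$ and $\sum_kk^{-p_2}<\infty$. If $|x|_\infty\le1/2$ and $y\in E_k'$, then $x\pm y\in E_k$. For such $x$,
$$
J_\al(f_1,f_2)(x)\ge c\sum_kk^{-1}2^{k(\al-n+\lm_1/p_2'+\lm_2/p_2)}=\infty.
$$

Conversely, assume (a)--(d). By (a), translations and dilations reduce \eqref{1.1} to the bound $\|J_\al(f_1,f_2)\|_{L^q(Q_0)}\le C$ for $\|f_j\|_{L^{p_j,\lm_j}}\le1$. For $z\in\Z^n$ let $J^z$ be the part of $J_\al(f_1,f_2)$ coming from $y\in z+[-1/2,1/2)^n$.

On $Q_0$ we have $J^0\le J_\al(f_11_{3Q_0},f_21_{3Q_0})$. The exceptional case (c) of Theorem \ref{thm4.1} is ruled out by (d). Therefore $\|J^0\|_{L^q(Q_0)}\le C$.

Let $r=\max(q,1)$, so that $1/r\ge1/p_1+1/p_2-1$. For $z\ne0$ the inequalities of Young and H\"older give
$$
\|J^z\|_{L^r(Q_0)}\le C|z|^{\al-n}u_zw_z,\qquad
u_z=\|f_1\|_{L^{p_1}(3Q_0+z)},\quad w_z=\|f_2\|_{L^{p_2}(3Q_0-z)}.
$$
On the shell $2^k\le|z|_\infty<2^{k+1}$ we have
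$$
\|u\|_{\ell^\infty}\le C,\qquad\|u\|_{\ell^{p_1}}\le C2^{k\lm_1/p_1},\qquad\|w\|_{\ell^{p_2}}\le C2^{k\lm_2/p_2}.
$$
If $p_2'\ge p_1$, then $\|u\|_{\ell^{p_2'}}\le C2^{k\lm_1/p_2'}$, and the shell contributes at most $C2^{k(\al-n+\lm_1/p_2'+\lm_2/p_2)}$. This is summable in $k$ by (d). If $p_2'<p_1$, then $\|u\|_{\ell^{p_2'}}\le C2^{kn(1/p_2'-1/p_1)}2^{k\lm_1/p_1}$, and by (a) the shell contributes at most $C2^{-k(n-\lm)/q}$. This is summable as well. Hence $\sum_{z\ne0}J^z$ is bounded in $L^r(Q_0)$, and so in $L^q(Q_0)$.
\end{proof}

In the setting of Proposition \ref{prp1.1} the theorem takes a simple form.

\begin{proposition}\label{prp5.2}
Let the exponents be as in Theorem \ref{thm5.1}, and assume \eqref{1.2} and \eqref{1.3}. Then \eqref{1.1} holds if and only if either $\al<n-\lm$, or $\al=n-\lm$ and $\lm_1\ne\lm_2$.
\end{proposition}

\begin{proof}
Put $1/p=1/p_1+1/p_2$. We have $\lm_2\le\lm\le\lm_1$ and $1/p-1/q=\al/(n-\lm)$. So (b) holds, and (c) means $\al\le n-\lm$. If $p\ge1$, then \eqref{1.2} implies both $\al<n-\lm$ and (d). If $p<1$, then
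$$
\lm=\lm_1-\frac p{p_2}(\lm_1-\lm_2)\ge\frac{\lm_1}{p_2'}+\frac{\lm_2}{p_2},
$$
with equality exactly when $\lm_1=\lm_2$. Thus, under (c), condition (d) fails only when $\al=n-\lm$ and $\lm_1=\lm_2$.
\end{proof}

\section{Appendix}\label{sec6}
For comparison we consider the less singular operator of \cite{KS},
$$
I_\al(f_1,f_2)(x)=\iint\frac{f_1(y_1)f_2(y_2)}{(|x-y_1|+|x-y_2|)^{2n-\al}}\,dy_1dy_2,
\quad0<\al<2n.
$$
It is known to be bounded under \eqref{1.2} and \eqref{1.3}; see \cite{HS}.

\begin{proposition}\label{prp6.1}
Let $0<\al<2n$, and let the other exponents be as in Theorem \ref{thm5.1}. Then $I_\al$ is bounded from $L^{p_1,\lm_1}\times L^{p_2,\lm_2}$ to $L^{q,\lm}$ if and only if \eqref{1.2} holds, $\lm\ge\lm_2$ and
$$
\frac1{p_1}+\frac1{p_2}-\frac1q\le\frac\al{n-\lm_1}.
$$
\end{proposition}

\begin{proof}
Dilations give \eqref{1.2}. The sets \eqref{4.3} satisfy $I_\al(1_E,1_E)\ge c\,\dl^\al$ on $E'$. As in Section \ref{ssec4.1}, the choices $\sg=\sg_2$ and $\sg=\sg_1$ give the other two conditions.

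Conversely, it suffices to bound the $L^q(Q_0)$ norm when $\|f_j\|_{L^{p_j,\lm_j}}\le1$. We have
$$
I_\al(f_1,f_2)\le C\sum_{Q\text{ dyadic}}l(Q)^\al\av{f_1}_{1,3Q}\av{f_2}_{1,3Q}1_Q.
$$
On $Q_0$ the cubes with $l(Q)>1$ contribute at most $C\sum_{k\ge1}2^{-k(n-\lm)/q}$. The remaining cubes are handled by the argument of Section \ref{ssec4.2}, with $A_Q$ replaced by $\av{f_1}_{1,Q}\av{f_2}_{1,Q}1_Q$. For this function \eqref{4.6} holds with any $r$, so no relation between $r$, $r_1$ and $r_2$ is needed.
\end{proof}

\end{document}
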